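\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}

\newcommand{\Hil}{\mathcal{H}}
\newcommand{\tc}{\mathcal{L}_1}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\Ess}{\mathcal{E}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\disk}{\overline{\mathbb{D}}}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\complex}{\mathbb{C}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\essnr}{W_{\mathrm{ess}}}
\newcommand{\ecnr}[1]{W^{\mathrm{ess}}_{#1}}
\newcommand{\ocnr}[1][C]{W_{\orbit(#1)}}
\newcommand{\submaj}{\mathrel{\prec\!\!\prec}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\conv}{conv}
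\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inter}{int}

\setlist[enumerate]{label=\textup{(\roman*)}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{The closure of the orbit-closed $C$-numerical range\\ for arbitrary trace-class $C$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
  We determine the closure of the orbit-closed $C$-numerical range of $A$ for every trace-class operator $C$ and every finite tuple $A$ of bounded operators.
  For selfadjoint $C$ the answer involves only submajorization and the essential numerical range, which extends a theorem of Loreaux and Patnaik for positive $C$.
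  A formula of this simpler kind exists if and only if $C$ is a scalar multiple of a selfadjoint operator.
  For a single operator $A$ we also prove that the $C$-numerical range always contains the interior of its closure and is always star-shaped, and we give a rank criterion for closedness when $C$ is selfadjoint.
\end{abstract}

\noindent\textbf{Keywords:} $C$-numerical range, trace-class, essential numerical range, essential matricial range, submajorization, star-shaped

\smallskip
\noindent\textbf{AMS classification:} Primary 47A12; Secondary 47A20, 47B10, 52A30.

\section{Introduction}

Throughout, $\Hil$ is a separable infinite-dimensional complex Hilbert space, $B(\Hil)$ is its algebra of bounded operators, and $\tc$ is the trace class.
The \emph{numerical range} $W(A)$ of $A\in B(\Hil)$ consists of the values $\ip{Ax}{x}$ at unit vectors $x$.
The limits of such values along orthonormal sequences form the \emph{essential numerical range} $\essnr(A)$ \cite{FSW}.
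Lancaster \cite{Lan} showed that the second set accounts for all the limit points missing from the first:
\begin{equation*}
  \overline{W(A)}=\conv\big(W(A)\cup\essnr(A)\big).
\end{equation*}
Chan, Li and Poon found the corresponding description of the closure of the \emph{$k$-numerical range} $W_k(A):=\{\Tr(PA)\mid P\text{ a projection of rank }k\}$, first for one operator \cite{CLP1} and then for tuples \cite{CLP2}.

For $C\in\tc$, let $\mathcal U(C)$ be the unitary orbit of $C$ and $\orbit(C)$ its closure in trace norm.
The \emph{$C$-numerical range} \cite{DvE} and the \emph{orbit-closed $C$-numerical range} \cite{LP1} are
\begin{equation*}
  W_C(A):=\{\Tr(XA)\mid X\in\mathcal U(C)\},\qquad \ocnr(A):=\{\Tr(XA)\mid X\in\orbit(C)\}.
\end{equation*}
These two sets have the same closure.
For \emph{positive} $C$, Loreaux and Patnaik \cite[Theorem~3.4]{LP2} proved that
\begin{equation}
  \label{eq:LP}
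  \begin{aligned}
    \overline{\ocnr(A)}
    &=\bigcup_{X\ge0,\ \lambda(X)\submaj\lambda(C)}\big(\Tr(XA)+\Tr(C-X)\essnr(A)\big)\\
    &=\conv\bigcup_{0\le m\le\rank C}\big(\ocnr[C_m](A)+\Tr(C-C_m)\essnr(A)\big),
  \end{aligned}
\end{equation}
where $\submaj$ is submajorization and $C_m$ retains the $m$ largest eigenvalues of $C$.
They also observed that the direct analogue of the second formula is false for selfadjoint $C$ \cite[Example~3.5]{LP2}.
For selfadjoint $C$ they had earlier settled the case of compact $A$ \cite[Section~5]{LP1}.

This paper removes every hypothesis on $C\in\tc$, and allows $A$ to be a finite tuple.
Our main theorem (Theorem~\ref{thm:main}) states that
\begin{equation}
  \label{eq:main-intro}
  \overline{\ocnr(A)}=\bigcup_{\norm T\le1}\big(\Tr(TCT^*A)+\ecnr{D_TCD_T}(A)\big),\qquad D_T:=(I-T^*T)^{1/2}.
\end{equation}
Here $\ecnr{Y}(A)$ is a compact convex set which is unchanged by compact perturbations of $A$ (see Definition~\ref{def:essential}).
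For selfadjoint $C$ we deduce in Theorem~\ref{thm:selfadjoint} that both formulas in \eqref{eq:LP} survive once the term $\Tr(C-X)\essnr(A)$ is replaced by
\begin{equation*}
  \Tr(C_+-X_+)\essnr(A)-\Tr(C_--X_-)\essnr(A).
\end{equation*}
One would like to use only $\essnr(A)$ in \eqref{eq:main-intro} as well, at least for normal $C$.
Theorem~\ref{thm:sharp} shows that this is impossible: a formula of Lancaster's type, understood very broadly, exists only when $C$ is a scalar multiple of a selfadjoint operator.

We then compare the range of a single operator with its closure.
For every $C\in\tc$, all interior points of the closure already belong to $W_C(A)$ (Theorem~\ref{thm:interior}), and both $W_C(A)$ and $\ocnr(A)$ are star-shaped (Theorem~\ref{thm:star}).
Star-shapedness is due to Cheung and Tsing \cite{CT} for matrices.
In infinite dimensions, Dirr and vom Ende \cite[Theorem~3.10]{DvE} proved it for the closure.
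For selfadjoint $C$, the convexity of $\ocnr(A)$ is in \cite{LP1}, and that of $W_C(A)$ appears in a recent preprint of Zhao \cite{Zhao}, on which we do not rely.

Finally, Theorem~\ref{thm:closed} shows for selfadjoint $C$ that $\ocnr(A)$ is closed if and only if $W_k(A)$ is closed for every positive integer $k\le\max\{\rank C_+,\rank C_-\}$.
This contains the result of \cite[Theorem~4.5]{LP2} that closedness passes from a positive $C$ to its truncations $C_m$.

\section{Notation and Background}

We write $\tc^{sa}$ for the selfadjoint trace-class operators and $\norm{\cdot}_1$ for the trace norm.
For $X\in\tc^{sa}$, the positive and negative parts of $X$ are $X_\pm$, and $\lambda^\pm(X)$ lists the nonzero eigenvalues of $X_\pm$ in nonincreasing order, followed by zeros if there are finitely many.
For $C\in\tc^{sa}$ and $0\le m_\pm\le\rank C_\pm$ (infinite values are allowed), $C_{m_-,m_+}$ is obtained from $C$ by keeping the $m_\pm$ largest eigenvalues of $C_\pm$ and replacing the rest by zero.

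The rank-one operator $u\mapsto\ip{u}{y}x$ is denoted $x\otimes y$, the compression of $B$ to a subspace $E$ is $B_E$, and $B^{(\infty)}:=B\oplus B\oplus\cdots$.
The closed unit ball of $B(\Hil)$ is $\ball$.
Weak convergence of operators refers to the weak operator topology.
In this topology $\ball$ is compact and metrizable, and $Z\mapsto\Tr(CZ)$ is continuous on bounded sets for each $C\in\tc$.

For a tuple $A=(A_1,\dots,A_d)\in B(\Hil)^d$ we put $\norm A:=\max_j\norm{A_j}$ and read expressions such as $V^*AV$, $\ip{Ax}{x}$ and $\Tr(XA)$ coordinatewise.
The ranges in the introduction are then subsets of $\complex^d$.
Sums and differences of sets are Minkowski sums and differences; for instance, $K-K=\{z-w\mid z,w\in K\}$.

\begin{definition}
  For $X,C\in\tc^{sa}$, we say that $\lambda(X)$ is \emph{submajorized} by $\lambda(C)$, written $\lambda(X)\submaj\lambda(C)$, if $\sum_{j\le n}\lambda^\pm_j(X)\le\sum_{j\le n}\lambda^\pm_j(C)$ for all $n$ and both signs.
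  If moreover $\Tr X=\Tr C$, it is \emph{majorized} by $\lambda(C)$, written $\lambda(X)\prec\lambda(C)$.
\end{definition}

Two classical facts about this order will be used.
The first is Ky Fan's formula
\begin{equation}
  \label{eq:ky-fan}
  \sum_{j\le n}\lambda_j^\pm(X)=\max\{\pm\Tr(PX)\mid P\text{ a projection},\ \rank P\le n\}.
\end{equation}
The second is Mirsky's theorem \cite[Chapter~2, Section~C]{MOA}: a vector in $[0,\infty)^N$ which is submajorized by $c\in[0,\infty)^N$ is a convex combination of vectors obtained from $c$ by permuting its entries and replacing some of them by zero.
We also need three results about single operators.

\begin{theorem}[{\cite[Proposition~3.1, Theorem~4.1, Corollary~4.1]{LP1}}]
  \label{thm:LP1}
  Let $C\in\tc^{sa}$ and $A\in B(\Hil)$.
  Then $\orbit(C)=\{X\in\tc^{sa}\mid\lambda^\pm(X)=\lambda^\pm(C)\}$, and
  \begin{equation*}
    \ocnr(A)=\{\Tr(XA)\mid X\in\tc^{sa},\ \lambda(X)\prec\lambda(C)\}.
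  \end{equation*}
  In particular, $\ocnr(A)$ is convex.
\end{theorem}

\begin{theorem}[{\cite[Theorem~3.8]{DvE}}]
  \label{thm:DvE}
  Let $C\in\tc$ and $A\in B(\Hil)$.
  If one of them is a scalar multiple of a selfadjoint operator, then $\overline{W_C(A)}$ is convex.
\end{theorem}

\begin{theorem}[\cite{CLP1}]
  \label{thm:CLP}
  For $A\in B(\Hil)$ and $k\ge1$, closedness of $W_{k+1}(A)$ implies closedness of $W_k(A)$.
\end{theorem}

\section{Essential compressions and the closure}

This section contains the main theorem and its selfadjoint form.
We fix $A\in B(\Hil)^d$ and start with the object that replaces $\essnr(A)$.

\begin{definition}
  \label{def:essential}
  A $d$-tuple $B$ of bounded operators on a separable Hilbert space $\mathcal G$ is an \emph{essential compression} of $A$ if, for all finite-dimensional subspaces $E\subseteq\mathcal G$, $F\subseteq\Hil$ and all $\epsilon>0$, there is an isometry $V\colon E\to F^\perp$ with $\norm{V^*AV-B_E}<\epsilon$.
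  Let $\Ess(A)$ be the set of essential compressions acting on $\Hil$.
  For $Y\in\tc$, the \emph{essential $Y$-numerical range} of $A$ is
  \begin{equation*}
    \ecnr{Y}(A):=\{\Tr(YB)\mid B\in\Ess(A)\}.
  \end{equation*}
\end{definition}

It is enough to test the condition on subspaces $E$ of a dense linear subspace of $\mathcal G$.
The one-dimensional essential compressions are exactly the points of $\essnr(A)$.
The finite-dimensional ones make up the essential matricial range studied in \cite{BS,LPP}, and the first two parts of the next lemma are familiar in that setting.

\begin{lemma}
  \label{lem:essential}
  \leavevmode
  \begin{enumerate}
  \item A countable direct sum of essential compressions of $A$ is an essential compression of $A$.
  \item $\Ess(A)$ is nonempty, convex, weakly compact and unchanged by compact perturbations of $A$.
    Hence $\ecnr{Y}(A)$ is nonempty, convex and compact.
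  \item If $Y\in\tc$ is normal with eigenvalues $y_n$, then $\ecnr{Y}(A)=\sum_ny_n\essnr(A)$.
    If $Y$ is selfadjoint, this equals $\Tr(Y_+)\essnr(A)-\Tr(Y_-)\essnr(A)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Every essential compression has norm at most $\norm A$.
  Given finitely many of them, choose their isometries $V_1,\dots,V_k$ one after another.
  By enlarging $F$ at each step, we make the range of $V_i$ orthogonal to the ranges of $V_l$, $A_jV_l$ and $A_j^*V_l$ for all $l<i$ and all $j$.
  Then $V_i^*V_l=0$ and $V_i^*AV_l=0$ for $i\ne l$.
  The isometry $(V_1\ \cdots\ V_k)$ proves (i) for finite sums, and countable sums follow by density.
  The isometry $\sqrt t\,V_1+\sqrt{1-t}\,V_2$ proves convexity.

  The set $\Ess(A)$ is bounded and weakly closed by its definition, and by (i) it contains $\mu I$ for each $\mu\in\essnr(A)$.
  Compact perturbations have no effect because the restriction of a compact operator to $F^\perp$ has small norm when $F$ is large.

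  For (iii), let $(e_n)$ be an orthonormal basis with $Ye_n=y_ne_n$, so that $\Tr(YB)=\sum_ny_n\ip{Be_n}{e_n}$.
  If $B\in\Ess(A)$, each $\ip{Be_n}{e_n}$ lies in $\essnr(A)$, and by (i) these points can be prescribed freely.
  Taking for $Y$ a rank-one projection, we recover the known fact \cite{LiPoon} that $\essnr(A)$ is compact and convex.
  This gives the last assertion.
\end{proof}

Next we describe all weak limits of the unitary orbit of $A$.
The idea of splitting a sequence into its weak limit and a weakly null remainder is also the basis of \cite[Section~4]{CLP2} and \cite[Section~3]{LP2}.
Closely related descriptions in the language of completely positive maps go back to Bunce and Salinas \cite{BS} and Hadwin \cite{Had}.

\begin{proposition}
  \label{prop:weak-closure}
  The weak closure of $\{U^*AU\mid U\text{ unitary}\}$ is
  \begin{equation*}
    \{T^*AT+D_TBD_T\mid T\in\ball,\ B\in\Ess(A)\}.
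  \end{equation*}
\end{proposition}

\begin{proof}
  Let $T\in\ball$, $D:=D_T$ and $B\in\Ess(A)$.
  Given a finite-dimensional $E\subseteq\Hil$ and $\epsilon>0$, let $F$ be spanned by $TE$ and all $A_jTE$ and $A_j^*TE$.
  Choose an isometry $V\colon DE\to F^\perp$ with $\norm{V^*AV-B_{DE}}<\epsilon$.
  The map $x\mapsto Tx+VDx$ is isometric on $E$, so it extends to a unitary $U$.
  The cross terms vanish by the choice of $F$, and therefore $\norm{(U^*AU-T^*AT-DBD)_E}\le\epsilon$.
  This proves one inclusion.

  Conversely, suppose $U_n^*AU_n\to Z$ weakly.
  After passing to a subsequence, $U_n\to T\in\ball$ weakly.
  Put $D:=D_T$ and $R_n:=U_n-T$.
  Expanding the products gives the weak limits
  \begin{equation}
    \label{eq:remainder}
    R_n\to0,\qquad R_n^*R_n\to D^2,\qquad R_n^*AR_n\to Z':=Z-T^*AT.
  \end{equation}
  Thus $\abs{\ip{Z'_jx}{y}}\le\norm{A_j}\norm{Dx}\norm{Dy}$, so there is a tuple $B'$ on $\overline{\ran D}$ with $\ip{Z'x}{y}=\ip{B'Dx}{Dy}$ for all $x,y$.

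  Let $Dx_1,\dots,Dx_k$ be orthonormal and let $F\subseteq\Hil$ be finite-dimensional.
  By \eqref{eq:remainder}, the components of $R_nx_1,\dots,R_nx_k$ in $F$ tend to zero, and the Gram matrix of these vectors tends to the identity.
  For large $n$, projecting onto $F^\perp$ and applying the Gram--Schmidt process therefore yields orthonormal vectors $y_{n,1},\dots,y_{n,k}\in F^\perp$ with $\norm{y_{n,i}-R_nx_i}\to0$.
  Then $\ip{Ay_{n,i}}{y_{n,l}}\to\ip{B'Dx_i}{Dx_l}$, so $B'$ is an essential compression of $A$.
  Take any $\mu\in\essnr(A)$ and set $B:=B'\oplus\mu I_{\ker D}$.
  Then $B\in\Ess(A)$ by Lemma~\ref{lem:essential}(i), and $Z=T^*AT+DBD$.
\end{proof}

The main theorem follows.

\begin{theorem}
  \label{thm:main}
  For every $C\in\tc$ and every $A\in B(\Hil)^d$,
  \begin{equation*}
    \overline{\ocnr(A)}=\bigcup_{T\in\ball}\big(\Tr(TCT^*A)+\ecnr{D_TCD_T}(A)\big).
  \end{equation*}
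  In particular, $\overline{\ocnr(A)}=\{\Tr(TCT^*A)\mid T\in\ball\}$ when the $A_j$ are compact.
\end{theorem}

\begin{proof}
  The map $Z\mapsto\Tr(CZ)$ sends the unitary orbit of $A$ onto $W_C(A)$.
  It is continuous on the weak closure of this orbit, which is compact, so it sends that closure onto $\overline{W_C(A)}=\overline{\ocnr(A)}$.
  Now apply Proposition~\ref{prop:weak-closure}.
  If the $A_j$ are compact, then $\Ess(A)=\{0\}$.
\end{proof}

For selfadjoint $C$, both the contractions and the essential compressions can be eliminated.

\begin{theorem}
  \label{thm:selfadjoint}
  Let $C\in\tc^{sa}$ and $A\in B(\Hil)^d$.
  For $X\in\tc^{sa}$ put
  \begin{equation*}
    \Sigma(X):=\Tr(C_+-X_+)\essnr(A)-\Tr(C_--X_-)\essnr(A).
  \end{equation*}
  Then, with $X$ ranging over $\tc^{sa}$ and sequences compared termwise,
  \begin{equation}
    \label{eq:termwise}
    \overline{\ocnr(A)}=\bigcup_{\lambda^\pm(X)\le\lambda^\pm(C)}\big(\Tr(XA)+\Sigma(X)\big).
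  \end{equation}
  Moreover,
  \begin{equation}
    \label{eq:submaj}
    \begin{aligned}
      \conv\overline{\ocnr(A)}
      &=\bigcup_{\lambda(X)\submaj\lambda(C)}\big(\Tr(XA)+\Sigma(X)\big)\\
      &=\conv\bigcup_{0\le m_\pm\le\rank C_\pm}\big(\ocnr[C_{m_-,m_+}](A)+\Sigma(C_{m_-,m_+})\big).
    \end{aligned}
  \end{equation}
  If $d=1$, the three sets in \eqref{eq:submaj} equal $\overline{\ocnr(A)}$.
\end{theorem}

\begin{proof}
  Write $K:=\essnr(A)$.
  Since $K$ is convex, adding and subtracting $\delta\mu$ for some $\mu\in K$ shows that
  \begin{equation}
    \label{eq:monotone}
    a_+K-a_-K\subseteq(a_++\delta)K-(a_-+\delta)K\qquad(a_\pm,\delta\ge0).
  \end{equation}

  We first prove \eqref{eq:termwise}.
  Let $T\in\ball$, $X:=TCT^*$ and $Y:=D_TCD_T$.
  We have $\pm X\le TC_\pm T^*$ and $\pm Y\le D_TC_\pm D_T$.
  By the min-max principle, $\lambda^\pm(X)\le\lambda^\pm(C)$ and
  \begin{equation*}
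    \Tr X_\pm+\Tr Y_\pm\le\Tr\big(C_\pm(T^*T+D_T^2)\big)=\Tr C_\pm.
  \end{equation*}
  As $\Tr X+\Tr Y=\Tr C$, the number $\delta:=\Tr(C_\pm-X_\pm-Y_\pm)\ge0$ is the same for both signs.
  Hence $\ecnr{Y}(A)\subseteq\Sigma(X)$ by Lemma~\ref{lem:essential}(iii) and \eqref{eq:monotone}, and Theorem~\ref{thm:main} gives one inclusion.

  For the other, let $\lambda^\pm(X)\le\lambda^\pm(C)$.
  There are spectral decompositions $C=\sum_{n\in N}c_n\,e_n\otimes e_n$ and $X=\sum_{n\in N'}t_nc_n\,f_n\otimes f_n$ with $N'\subseteq N$ and $0<t_n\le1$.
  Put $t_n:=0$ for $n\notin N'$ and $T:=\sum_{n\in N'}\sqrt{t_n}\,f_n\otimes e_n$.
  Then $TCT^*=X$ and $D_TCD_T=\sum_{n\in N}(1-t_n)c_n\,e_n\otimes e_n$.
  Thus $\ecnr{D_TCD_T}(A)=\Sigma(X)$, and \eqref{eq:termwise} follows from Theorem~\ref{thm:main}.

  Call the three sets in \eqref{eq:submaj} $\Omega_1,\Omega_2,\Omega_3$, in order.
  Note that $\Omega_1$ is compact.
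  Let $x_n^\pm$ be the nonzero terms of $\lambda^\pm(X)$, with orthonormal eigenvectors $f_n^\pm$.
  The points of $\Tr(XA)+\Sigma(X)$ are then
  \begin{equation}
    \label{eq:expansion}
    z=\Tr(C_+)\mu_+-\Tr(C_-)\mu_-+\sum_nx_n^+v_n^+-\sum_nx_n^-v_n^-,
  \end{equation}
  where $\mu_\pm\in K$ and $v_n^\pm:=\ip{Af_n^\pm}{f_n^\pm}-\mu_\pm$.

  \emph{$\Omega_1=\Omega_3$.}
  By \eqref{eq:termwise}, $\Omega_3\subseteq\Omega_1$, so it suffices to show that each extreme point $z$ of $\Omega_1$ lies in $\Omega_3$.
  Such a point belongs to $\overline{\ocnr(A)}$ and so has the form \eqref{eq:expansion} with $\lambda^\pm(X)\le\lambda^\pm(C)$.
  Deleting from $X$ the eigenvalues with $v_n^\pm=0$ preserves both $z$ and these inequalities, so we may assume that no $v_n^\pm$ vanishes.
  Suppose that $x_n^\pm<\lambda_n^\pm(C)$ for some $n$ and some sign.
  Then $x_n^\pm$ can be moved slightly in either direction, and the termwise inequalities persist after reordering.
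  By \eqref{eq:termwise}, $z$ is the midpoint of a nondegenerate segment in $\Omega_1$, a contradiction.
  Hence $X\in\orbit(C_{m_-,m_+})$ with $m_\pm:=\rank X_\pm$, and $z\in\Omega_3$.

  \emph{$\Omega_2\subseteq\Omega_1$.}
  Let $z$ be as in \eqref{eq:expansion} with $\lambda(X)\submaj\lambda(C)$.
  Since $\Omega_1$ is closed, we may truncate the two series and assume that they are finite.
  Apply Mirsky's theorem to $x^+$ and to $x^-$, keeping $f_n^\pm$ and $\mu_\pm$ fixed.
  This expresses $z$ as a convex combination of points of the right-hand side of \eqref{eq:termwise}.

  \emph{$\Omega_1\subseteq\Omega_2$.}
  In view of \eqref{eq:termwise}, we need only show that $\Omega_2$ is convex.
  Let $\lambda(X'),\lambda(X'')\submaj\lambda(C)$ and $X:=tX'+(1-t)X''$ with $0\le t\le1$.
  By \eqref{eq:ky-fan}, $\lambda(X)\submaj\lambda(C)$ and
  $\delta:=t\Tr X'_\pm+(1-t)\Tr X''_\pm-\Tr X_\pm\ge0$.
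  Again $\delta$ is the same for both signs, so \eqref{eq:monotone} gives $t\Sigma(X')+(1-t)\Sigma(X'')\subseteq\Sigma(X)$, as required.

  The last assertion holds because $\ocnr(A)$ is convex for $d=1$ by Theorem~\ref{thm:LP1}.
\end{proof}

For $C\ge0$ and $d=1$, \eqref{eq:submaj} is exactly \eqref{eq:LP}.
When $C$ is a projection, Theorem~\ref{thm:selfadjoint} gives the descriptions of the closure in \cite[Section~4]{CLP2}.

\begin{example}
  In \cite[Example~3.5]{LP2} one has $C=\diag(1,1,-1,-1,0,\dots)$, $\essnr(A)=[-1,1]$ and $\overline{\ocnr(A)}=[-4,4]$, and the direct analogue of \eqref{eq:LP} misses the endpoints.
  Its term for $m_\pm=0$ is $\Tr(C)\essnr(A)=\{0\}$.
  The corresponding term of \eqref{eq:submaj} is $2[-1,1]-2[-1,1]=[-4,4]$.
\end{example}

\section{Necessity of selfadjointness}

From now on $A$ is a single operator.
We show that Theorem~\ref{thm:selfadjoint} covers, up to scalars, every $C$ for which the essential numerical range is enough to describe the closure.

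\begin{definition}
  An operator $C\in\tc$ \emph{admits a Lancaster formula} if there are sets $\Lambda(X,K)\subseteq\complex$, indexed by $X\in\tc$ and compact convex $K\subseteq\complex$, such that
  \begin{equation}
    \label{eq:lancaster}
    \conv\overline{\ocnr(A)}=\conv\bigcup_{X\in\tc}\big(\Tr(XA)+\Lambda(X,\essnr(A))\big)\quad\text{for all }A\in B(\Hil).
  \end{equation}
\end{definition}

The sets $\Lambda(X,K)$ are arbitrary: they may depend on $C$ and may be empty.
So each of the formulas \eqref{eq:LP}, \eqref{eq:termwise} and \eqref{eq:submaj} yields a Lancaster formula.
The property is clearly preserved when $C$ is multiplied by a nonzero scalar.

For $A$ acting on any separable infinite-dimensional space, let
\begin{equation*}
  h(A):=\sup_V\Re\Tr(CV^*AV),
\end{equation*}
where $V$ runs over the isometries from $\Hil$ into that space.
The function $h$ is norm continuous and does not increase under compressions.
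For $A\in B(\Hil)$ it equals $\max\Re\overline{\ocnr(A)}$, because isometries are strong limits of unitaries.
Let $\disk$ be the closed unit disk and $S$ the bilateral shift.
Recall that $\essnr(S)=\disk$ and that $-S$ is unitarily equivalent to $S$.

\begin{lemma}
  \label{lem:obstruction}
  Suppose that $C$ admits a Lancaster formula.
  If $M$ is a $2\times2$ matrix and $B$ is an operator on a separable space with $\overline{W(B)}=\disk$, then $h(M\oplus B^{(\infty)})\le h(M\oplus S)$.
\end{lemma}

\begin{proof}
  For a sequence $t=(t_n)$ in $[0,1]$ with $t_n\to1$, put $A_t:=M\oplus\bigoplus_nt_nB$.
  We identify the underlying space with $\Hil$.
  Then $\essnr(A_t)=\disk$, and we claim that $h(A_t)=h_0:=h(M\oplus B^{(\infty)})$.
  Deleting the first $N$ summands $t_nB$ and letting $N\to\infty$ gives $h(A_t)\ge h_0$.
  On the other hand, $0\in W(B)$ by convexity, so the zero operator on any separable space is a compression of $B^{(\infty)}$.
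  Also $t_nB$ is a compression of $B\oplus0$, by way of $x\mapsto\sqrt{t_n}\,x\oplus\sqrt{1-t_n}\,x$.
  Thus $A_t$ is a compression of $M\oplus B^{(\infty)}$, and the claim follows.

  Fix $r_n:=n/(n+1)$.
  By \eqref{eq:lancaster} for $A_r$, there are $X\in\tc$ and $\sigma\in\Lambda(X,\disk)$ such that the affine function $\phi(A):=\Re(\Tr(XA)+\sigma)$ satisfies $\phi(A_r)=h_0$.
  By \eqref{eq:lancaster} again, $\phi(A)\le h(A)$ whenever $\essnr(A)=\disk$.
  If $X_n$ denotes the diagonal block of $X$ for the $n$th copy of $B$, then
  \begin{equation*}
    \phi(M\oplus0)+\sum_nt_n\Re\Tr(X_nB)=\phi(A_t)\le h_0,
  \end{equation*}
  with equality at $t=r$.
  Each $r_n$ can be varied in both directions, so $\Re\Tr(X_nB)=0$ for all $n$.
  Letting $S$ act on the space of $B^{(\infty)}$, we conclude that
  \begin{equation*}
    h_0=\phi(M\oplus0)=\tfrac12\big(\phi(M\oplus S)+\phi(M\oplus(-S))\big)\le h(M\oplus S).\qedhere
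  \end{equation*}
\end{proof}

\begin{theorem}
  \label{thm:sharp}
  A trace-class operator admits a Lancaster formula if and only if it is a scalar multiple of a selfadjoint operator.
\end{theorem}

\begin{proof}
  Sufficiency follows from Theorem~\ref{thm:selfadjoint}.
  Suppose that $C$ admits a Lancaster formula and, without loss of generality, that $\norm C_1=1$.

  \emph{Step 1: $C$ is normal.}
  Let $G$ be compact with $W(G)\subseteq\disk$.
  Lemma~\ref{lem:obstruction} with $M=0$ and $B=G\oplus S$ gives $\Re\Tr(CG)\le h(0\oplus S)\le1$.
  Regard $\tc$ as the dual of the compact operators.
  By the bipolar theorem, $C$ lies in the weak$^*$ closed convex hull of the operators $\zeta\,x\otimes x$ with $\abs\zeta=1$ and $\norm x\le1$.
  When the unit ball of $\Hil$ has its weak topology, the pairs $(\zeta,x)$ form a compact space on which $(\zeta,x)\mapsto\zeta\,x\otimes x$ is weak$^*$ continuous.
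  Hence there is a probability measure $\rho$ on this space with
  \begin{equation*}
    \Tr(CG)=\int\zeta\ip{Gx}{x}\,d\rho(\zeta,x)
  \end{equation*}
  for all compact $G$, and then for all $G\in B(\Hil)$ by dominated convergence.

  Let $C=V\abs C$ be the polar decomposition.
  Taking $G=V^*$ shows that $\zeta\ip{V^*x}{x}=1$ almost everywhere, which forces $Vx=\zeta x$ and $V^*x=\bar\zeta x$.
  For such pairs, $\ip{GV^*x}{x}=\ip{V^*Gx}{x}$ for every $G$.
  Integration gives $\Tr(V^*CG)=\Tr(CV^*G)$ for every $G$.
  Therefore $\abs C=V^*C=CV^*=\abs{C^*}$, and $C$ is normal.

  \emph{Step 2: the eigenvalues of $C$ lie on a line through $0$.}
  Suppose not.
  List the nonzero eigenvalues as $c_n$ and put $\zeta_n:=c_n/\abs{c_n}$.
  After rotating $C$ and renumbering, we have $\zeta_1=e^{i\theta}$ and $\zeta_2=e^{-i\theta}$ with $0<\theta<\pi/2$, and each of $c_1,c_2$ has the largest modulus among the eigenvalues on its ray.
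  Put $\tau:=\cos\theta$, and for $0\le k<1$ define
  \begin{equation*}
    M_k:=\begin{pmatrix}k\tau+\beta&i\gamma\\ i\gamma&k\tau-\beta\end{pmatrix},\qquad\gamma:=\sqrt{1-k\tau^2},\quad\beta:=\gamma\sqrt{1-k}.
  \end{equation*}
  The matrix $I-\Re(e^{i\psi}M_k)$ has trace $2(1-k\tau\cos\psi)>0$ and determinant
  \begin{equation*}
    (1-k\tau\cos\psi)^2-\beta^2\cos^2\psi-\gamma^2\sin^2\psi=k(\cos\psi-\tau)^2,
  \end{equation*}
  so it is positive semidefinite.
  For $k=0$ it is singular for every $\psi$, whence $W(M_0)=\disk$.
  For $k>0$ it is singular only when $e^{i\psi}=e^{\pm i\theta}$.
  In either case its kernel at $\psi=\pm\theta$ is spanned by the unit vector
  \begin{equation*}
    u_k^\pm:=\Big(\sqrt{\tfrac{1+\kappa_k}2},\ \mp\sqrt{\tfrac{1-\kappa_k}2}\Big),\qquad\kappa_k:=\tau\sqrt{\frac{1-k}{1-k\tau^2}},
  \end{equation*}
  and $\ip{u_k^+}{u_k^-}=\kappa_k$.
  Set $M:=M_{1/2}$, $B:=M_0$ and $\kappa:=\kappa_{1/2}$.
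  Since $0<\kappa<\tau=\kappa_0$, the number $s:=\tau/(\tau+\kappa)$ satisfies $s>1/2$ and $s\kappa=(1-s)\tau$.
  Choose $\alpha\in\complex$ with $\Re(\alpha c_1)=\Re(\alpha c_2)=1$.

  In the first two summands of $M\oplus B^{(\infty)}$, the vectors
  \begin{equation*}
    x_1:=\sqrt s\,u_{1/2}^+\oplus\sqrt{1-s}\,u_0^+,\qquad x_2:=\sqrt s\,u_{1/2}^-\oplus\big(-\sqrt{1-s}\,u_0^-\big)
  \end{equation*}
  are orthonormal.
  For $n\ge3$ let $x_n$ be a unit vector in the kernel of $I-\Re(\zeta_nB)$, placed in the $n$th copy of $B$.
  An isometry which sends the eigenvector for $c_n$ to $x_n$ shows that
  \begin{equation*}
    h\big((M+\epsilon\alpha I)\oplus B^{(\infty)}\big)\ge1+2s\epsilon\qquad(\epsilon>0).
  \end{equation*}
  By Lemma~\ref{lem:obstruction}, the same bound holds for $(M+\epsilon\alpha I)\oplus S$.
  So there is an orthonormal family $(a_n\oplus b_n)$, depending on $\epsilon$ and with $a_n\in\complex^2$, which attains this bound up to $\epsilon^2$.
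  Subtracting $1=\sum_n\abs{c_n}(\norm{a_n}^2+\norm{b_n}^2)$, we obtain
  \begin{multline}
    \label{eq:deficit}
    \epsilon\sum_n\Re(\alpha c_n)\norm{a_n}^2\ge2s\epsilon-\epsilon^2\\
    +\sum_n\abs{c_n}\Big(\ip{(I-\Re(\zeta_nM))a_n}{a_n}+\tfrac12\norm{\zeta_nSb_n-b_n}^2\Big).
  \end{multline}

  Let $\epsilon\to0$ along a sequence for which every $a_n$ has a limit $\hat a_n$.
  All terms of the last sum are nonnegative, so they tend to zero.
  In particular $\hat a_n\in\ker(I-\Re(\zeta_nM))$.
  Since $S$ is unitary, we also get $(1-\zeta_n\bar\zeta_m)\ip{b_n}{b_m}\to0$, and therefore $\ip{\hat a_n}{\hat a_m}=0$ whenever $\zeta_n\ne\zeta_m$.
  As $\kappa\ne0$, the indices with $\hat a_n\ne0$ all share one value of $\zeta_n$, either $\zeta_1$ or $\zeta_2$.
  For these indices $\Re(\alpha c_n)\le1$, and the $\hat a_n$ are multiples of one unit vector $u$.
  Bessel's inequality for $u\oplus0$ gives $\sum_n\norm{\hat a_n}^2\le1$, so $\sum_n\Re(\alpha c_n)\norm{\hat a_n}^2\le1$.
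  However, dividing \eqref{eq:deficit} by $\epsilon$ and using dominated convergence shows that this sum is at least $2s>1$.
  This contradiction completes the proof.
\end{proof}

\section{Interior points and star-shapedness}

We now determine how much of the closure lies in $W_C(A)$ itself, for arbitrary $C\in\tc$.
Adding a scalar to $A$ only translates the ranges.
We may therefore assume in this section that $0$ lies in the relative interior of $\essnr(A)$, which includes the case $\essnr(A)=\{0\}$.
Put $\Omega:=\overline{W_C(A)}$ and, for $T,R\in B(\Hil)$,
\begin{equation*}
  q(T):=\Tr(CT^*AT),\qquad b(T,R):=\tfrac12\Tr\big(C(T^*AR+R^*AT)\big),\qquad K:=q(B(\Hil)).
\end{equation*}
The form $b$ is symmetric and real-bilinear, with $b(T,T)=q(T)$.
Since $q$ is the quadratic form of a sesquilinear form, the Toeplitz--Hausdorff theorem on two-dimensional subspaces shows that $K$ is a convex cone.
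As $0\in\Ess(A)$, Theorem~\ref{thm:main} gives $W_C(A)\subseteq q(\ball)\subseteq\Omega$.
Hence
\begin{equation}
  \label{eq:Omega}
  \Omega=\overline{q(\ball)}\subseteq\overline K,\qquad t\Omega\subseteq\Omega\quad(0\le t\le1).
\end{equation}

\begin{lemma}
  \label{lem:winding}
  If $0<t<1$, then $t\Omega\cap\inter K\subseteq W_C(A)$.
\end{lemma}

\begin{proof}
  Let $z\in t\Omega\cap\inter K$.
  We first find a norm continuous loop $\Gamma$ in $\ball$ such that $q\circ\Gamma$ avoids $z$ and has nonzero winding number about $z$.

  Suppose $z\ne0$, and rescale $A$ so that $z=1$.
  Fix $\rho>1$ with $\rho^2t<1$, and let $\delta>0$ be small.
  As $1\in\inter K$, there are operators $R_\pm$ of norm $\delta$ with $\pm\Im q(R_\pm)>0$.
  By \eqref{eq:Omega} there is $T$ with $\norm T\le\sqrt t$ such that $\abs{q(T)-1}$ is less than $\delta$ and both $\abs{\Im q(R_\pm)}$.
  We have $q(T+R)+q(T-R)=2q(T)+2q(R)$.
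  So, after changing the sign of $R_+$ or $R_-$ if necessary, $\pm\Im q(T+R_\pm)>0$.
  Put $T_u:=T+(1-u)R_-+uR_+$.
  If $\delta$ is small enough, then $\rho\norm{T_u}\le1$ and $\rho^{-2}<\Re q(T_u)<\rho^2$ for $0\le u\le1$.
  Consider $q(rT_u)-1$ on the rectangle $(r,u)\in[\rho^{-1},\rho]\times[0,1]$.
  Its real part is negative on the left edge and positive on the right edge.
  Its imaginary part is negative on the bottom edge and positive on the top edge.
  The boundary of the rectangle thus provides $\Gamma$.

  Suppose $z=0$, so that $K=\complex$.
  For some $\delta>0$ there are $R_0,\dots,R_3\in\ball$ with $q(R_j)=\delta i^j$; put $R_4:=R_0$.
  Let $\ell_j$ be a real-linear functional on $\complex$ which is positive at $i^j$ and $i^{j+1}$.
  For one choice of sign $\ell_j(b(R_j,\pm R_{j+1}))\ge0$, and then $\ell_j\circ q>0$ on the segment from $R_j$ to $\pm R_{j+1}$.
  Continue to $R_{j+1}$ through its unimodular multiples, on which $q$ is constant.
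  The argument of $q$ changes by $\pi/2$ along each of these four paths, and together they form $\Gamma$.

  We now pass from contractions to unitaries.
  Let $P$ be the projection onto a finite-dimensional subspace $E$ and let $\epsilon>0$.
  Since $0\in\Ess(A)$, there is an isometry $V\colon E\to(E+AE+A^*E)^\perp$ with $\norm{V^*AV}<\epsilon$.
  For $T\in\ball$ put $R:=T_E$, and let $U_T$ be the Halmos unitary dilation
  \begin{equation*}
    \begin{pmatrix}R&D_{R^*}V^*\\ VD_R&-VR^*V^*\end{pmatrix}\quad\text{on }E\oplus VE,
  \end{equation*}
  extended by the identity on the orthogonal complement.
  Then $g(T):=\Tr(CU_T^*AU_T)$ defines a norm continuous map $g\colon\ball\to W_C(A)$, and
  \begin{equation*}
    \abs{g(T)-q(PTP)}\le\norm{C-PCP}_1\norm A+\epsilon\norm C_1.
  \end{equation*}
  As $P$ increases to $I$, the uniformly Lipschitz functions $T\mapsto q(PTP)$ converge to $q$ pointwise on $\ball$, hence uniformly along $\Gamma$.
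  For suitable $P$ and $\epsilon$, the loop $g\circ\Gamma$ therefore has nonzero winding number about $z$.
  Since $\ball$ is convex, $z\in g(\ball)\subseteq W_C(A)$.
\end{proof}

\begin{theorem}
  \label{thm:interior}
  For all $C\in\tc$ and $A\in B(\Hil)$, the interior of $\overline{\ocnr(A)}$ is contained in $W_C(A)$.
\end{theorem}

\begin{proof}
  If $z\in\inter\Omega$, then $z\in\inter\overline K=\inter K$, and $z/t\in\Omega$ for $t<1$ close to $1$.
  Apply Lemma~\ref{lem:winding}.
\end{proof}

By \eqref{eq:Omega}, the origin is a star center of $\Omega$, as was shown in \cite{DvE}.
But it need not belong to $W_C(A)$; for example, let $C\ne0$ be positive and let $A$ be positive, compact and injective.
To find another center we use a special case of Bony's invariance principle \cite{Bon}.
Call $(z,\nu)$ a \emph{normal pair} if $\abs\nu=1$ and, for some $\delta>0$, $z$ is a point of $\Omega$ nearest to $z+\delta\nu$.

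\begin{lemma}
  \label{lem:bony}
  If $w\in\complex$ satisfies $\Re(\bar\nu(w-z))\le0$ for every normal pair $(z,\nu)$, then $w$ is a star center of $\Omega$.
\end{lemma}

\begin{proof}
  Let $z_0\in\Omega$, $y(t):=z_0+t(w-z_0)$ and $f(t):=\dist(y(t),\Omega)$.
  Suppose $f(t_1)>0$ for some $t_1\in(0,1]$, and let $t$ be the last point of $[0,t_1]$ with $f(t)=f(t_1)/2$.
  Let $z\in\Omega$ be nearest to $y(t)$ and put $\nu:=(y(t)-z)/f(t)$.
  Then $\Re(\bar\nu(w-y(t)))\le-f(t)<0$.
  So $f(t')\le\abs{y(t')-z}<f(t)$ for $t'$ slightly larger than $t$, which contradicts the choice of $t$.
\end{proof}

The second part of the next lemma uses the ellipses of Cheung and Tsing \cite{CT}.
Put $\tilde A:=A\oplus0$ on $\Hil\oplus\Hil$.
For $T\in\ball$, let $\tilde T\colon\Hil\to\Hil\oplus\Hil$ be the isometry $x\mapsto Tx\oplus D_Tx$.

\begin{lemma}
  \label{lem:normal-pair}
  Let $(z,\nu)$ be a normal pair with $z=q(T)$ for some $T\in\ball$.
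  Put $p:=\Re(\bar\nu z)$ and $X:=\tilde TC\tilde T^*$.
  Then:
  \begin{enumerate}
  \item $\abs{\Re(\bar\nu\,b(T,R))}\le p$ for every $R\in\ball$;
  \item $\Re(\bar\nu\Tr(XL\tilde AL))\le p$ for every selfadjoint contraction $L$ on $\Hil\oplus\Hil$;
  \item $\Re(\bar\nu\Tr(QX)\Tr(Q\tilde A))\le(\rank Q)^2p$ for every finite-rank projection $Q$ on $\Hil\oplus\Hil$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  By definition, $\Re(\bar\nu(y-z))\le\abs{y-z}^2/(2\delta)$ for all $y\in\Omega$.
  Hence $\Re(\bar\nu\,y'(0))\le0$ for every differentiable curve $y\colon[0,1]\to\Omega$ starting at $z$.
  The curves $y(t)=q((1-t)T\pm tR)$ give (i).

  For (ii), let $z':=\Tr(XL\tilde AL)$.
  The operators $R_\psi:=(\cos\psi\,I+i\sin\psi\,L)\tilde T$ are contractions, and $\Tr(CR_\psi^*\tilde AR_\psi)$ is the value of $q$ at the first component of $R_\psi$.
  These values lie in $\Omega$ and have the form $z\cos^2\psi+z'\sin^2\psi+z''\sin\psi\cos\psi$.
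  They trace out a possibly degenerate ellipse through $z$ and $z'$.
  Each point of its convex hull lies on a segment from $0$ to a point of the ellipse, so $[z,z']\subseteq\Omega$ by \eqref{eq:Omega}.
  This segment gives (ii).

  For (iii), let $(L_j)$ be a Hilbert--Schmidt orthonormal basis of the selfadjoint operators on $\ran Q$.
  It consists of $(\rank Q)^2$ contractions, and $\sum_jL_j\tilde AL_j=\Tr(Q\tilde A)Q$.
  Now sum (ii) over $j$.
\end{proof}

\begin{proposition}
  \label{prop:center}
  If $\inter K\ne\emptyset$, then $\Omega$ has a star center in $\inter K$.
\end{proposition}

\begin{proof}
  If $K=\complex$, take the origin.
  If $C$ or $A$ is a scalar multiple of a selfadjoint operator, then $\Omega$ is convex by Theorem~\ref{thm:DvE}, and any point of the nonempty set $q(\ball)\cap\inter K$ will do.

  In the remaining case, $K$ lies in a closed half-plane, and the closed convex cones $K_A$ and $K_C$ generated by $W(A)$ and $W(C)$ have nonempty interior.
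  From $q(x\otimes y)=\ip{Ax}{x}\ip{Cy}{y}$ we get $K_AK_C\subseteq\overline K$.
  So $K_A$ and $K_C$ are sectors whose angles are positive and add up to at most $\pi$.
  In particular $K_A$ contains no line.
  Since $0$ is in the relative interior of $\essnr(A)\subseteq K_A$, it follows that $\essnr(A)=\{0\}$, that is, $A$ is compact \cite{FSW}.
  Consequently $\Omega=q(\ball)$ by Theorem~\ref{thm:main}, and $b$ is jointly weakly continuous on $\ball\times\ball$.

  If $\alpha\ne0$ and $\Re(\alpha C)\ge0$, then $\Re(\alpha C)\ne0$ and so $\Re(\alpha\Tr C)>0$.
  Thus $\Tr C\in\inter K_C$.
  Let $P_m$ project onto the span of the first $m$ vectors of an orthonormal basis.
  For $\alpha\ne0$ with $\Re(\alpha A)\ge0$, the sequence $\Re(\alpha\Tr(P_mA))$ is likewise nondecreasing and eventually positive.
  So $\abs{\Tr(P_mA)}$ is bounded away from zero for large $m$.
  Let $\omega\in K_A$ be the limit of a subsequence of $\Tr(P_mA)/\abs{\Tr(P_mA)}$, and put
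  \begin{equation}
    \label{eq:v}
    v:=\omega\Tr C\in\inter(K_AK_C)\subseteq\inter K.
  \end{equation}
  We claim that $v/n$ is a star center of $\Omega$ for some positive integer $n$.

  Suppose not.
  By Lemma~\ref{lem:bony} there are normal pairs $(q(T_n),\nu_n)$, with $T_n\in\ball$, such that
  \begin{equation}
    \label{eq:bad-pairs}
    0\le p_n:=\Re(\bar\nu_nq(T_n))<\tfrac1n\Re(\bar\nu_nv).
  \end{equation}
  The first inequality comes from Lemma~\ref{lem:normal-pair}(i).
  Passing to a subsequence, we have $\nu_n\to\nu$ and $T_n\to T$ weakly.
  By \eqref{eq:bad-pairs}, $p_n\to0$ and $\Re(\bar\nu v)\ge0$.
  Write $X_n:=\tilde T_nC\tilde T_n^*$.

  \emph{Step 1: $\Re(\bar\nu v)=0$.}
  Fix $k$ and $m$, and let $Q_n$ project onto $(P_m\Hil\oplus0)+\tilde T_nP_k\Hil$.
  Then $\rank Q_n\le m+k$, and
  \begin{equation*}
    \abs{\Tr(Q_nX_n)-\Tr C}\le\norm{C-P_kCP_k}_1,\qquad
    \abs{\Tr(Q_n\tilde A)-\Tr(P_mA)}\le k\norm{A(I-P_m)}.
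  \end{equation*}
  Apply Lemma~\ref{lem:normal-pair}(iii) to $Q_n$ and divide by $\abs{\Tr(P_mA)}$.
  Let $n\to\infty$, then $m\to\infty$ along the subsequence defining $\omega$, and then $k\to\infty$.
  Since $A$ is compact, this gives $\Re(\bar\nu v)\le0$, and so equality holds.

  \emph{Step 2: $b(T,\cdot)=0$.}
  Taking limits in Lemma~\ref{lem:normal-pair}(i) gives $\Re(\bar\nu\,b(T,R))=0$ for all $R$.
  By Step~1 this means that $b(T,R)\in\reals v$.
  Write $b(T,T_n)=\beta_nv$ with $\beta_n\in\reals$.
  Lemma~\ref{lem:normal-pair}(i) for the $n$th pair, with $R=T$, gives $\abs{\beta_n}\Re(\bar\nu_nv)\le p_n$.
  By \eqref{eq:bad-pairs}, $\abs{\beta_n}<1/n$, and hence $q(T)=\lim_nb(T,T_n)=0$.
  Let $\ell\ne0$ be a real-linear functional which is nonnegative on $K$.
  The Cauchy--Schwarz inequality for the positive semidefinite form $\ell\circ b$ shows that $\ell(b(T,R))=0$ for all $R$.
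  As $\ell(v)>0$, it follows that $b(T,R)=0$.

  \emph{Step 3: a contradiction.}
  Applying Step~2 to $R$ and $iR$ gives $\Tr(CR^*AT)=0$ for all $R$, so $ATC=0$.
  Since nonzero multiples of $A$ and $C$ have positive semidefinite real parts, $\ker A=\ker A^*$ and $\ker C=\ker C^*$.
  Take unit vectors $x\in\Hil$ and $y\in\ran C$, and note that $ATy=A^*Ty=0$.
  Put $\xi:=x\oplus0$ and $\eta_n:=\tilde T_ny$.
  By the compactness of $A$, both $\tilde A\eta_n$ and $\tilde A^*\eta_n$ tend to zero in norm.
  So the selfadjoint contractions $L_n:=\frac12(\xi\otimes\eta_n+\eta_n\otimes\xi)$ satisfy
  \begin{equation*}
    \norm{L_n\tilde AL_n-\tfrac14\ip{Ax}{x}\,\eta_n\otimes\eta_n}\to0.
  \end{equation*}
  As $\ip{X_n\eta_n}{\eta_n}=\ip{Cy}{y}$, Lemma~\ref{lem:normal-pair}(ii) gives $\Re(\bar\nu\ip{Ax}{x}\ip{Cy}{y})\le0$ in the limit.
  The values $\ip{Cy}{y}$ with $y\in\ran C$ generate $K_C$, because $\ker C=\ker C^*$.
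  Hence $\Re(\bar\nu w)\le0$ for all $w\in K_AK_C$.
  By \eqref{eq:v} this forces $\Re(\bar\nu v)<0$, contrary to Step~1.
\end{proof}

\begin{theorem}
  \label{thm:star}
  For all $C\in\tc$ and $A\in B(\Hil)$, the sets $W_C(A)$ and $\ocnr(A)$ are star-shaped.
\end{theorem}

\begin{proof}
  Both sets are connected, because the unitary group is.
  If $\inter K=\emptyset$, they lie on a line and so are convex.
  Otherwise let $w\in\inter K$ be a star center of $\Omega$, as in Proposition~\ref{prop:center}.
  For $z\in\Omega$ and $0\le t<1$, the point
  \begin{equation*}
    tz+(1-t)\frac w2=\frac{1+t}2\Big(\frac{2t}{1+t}\,z+\frac{1-t}{1+t}\,w\Big)
  \end{equation*}
  lies in $\inter K$ and in $\frac{1+t}2\Omega$.
  By Lemma~\ref{lem:winding} it belongs to $W_C(A)$.
  Thus $w/2$ is a star center of every set between $W_C(A)$ and $\Omega$.
\end{proof}

\section{Closedness and rank}

For selfadjoint $C$, closedness reduces entirely to the $k$-numerical ranges.
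The reduction rests on summation by parts, a standard device for matrices, which here needs no closures.

\begin{lemma}
  \label{lem:minkowski}
  Let $C\in\tc^{sa}$, $A\in B(\Hil)$ and $a_k^\pm:=\lambda_k^\pm(C)-\lambda_{k+1}^\pm(C)$.
  Then
  \begin{equation*}
    \ocnr(A)=\sum_{k=1}^\infty a_k^+W_k(A)-\sum_{k=1}^\infty a_k^-W_k(A).
  \end{equation*}
\end{lemma}

\begin{proof}
  The series converge absolutely and uniformly, since $\sum_kka_k^\pm=\Tr C_\pm$.
  The right-hand side consists of the numbers $\Tr(XA)$ with $X=\sum_ka_k^+P_k-\sum_ka_k^-Q_k$, where $P_k,Q_k$ are arbitrary projections of rank $k$.
  Every $X\in\orbit(C)$ has this form, by the spectral theorem.
  Conversely, any such $X$ has $\Tr X=\Tr C$, and for a projection $P$ of rank at most $n$,
  \begin{equation*}
    \pm\Tr(PX)\le\sum_ka_k^\pm\min\{k,n\}=\sum_{j\le n}\lambda_j^\pm(C).
  \end{equation*}
  Thus $\lambda(X)\prec\lambda(C)$ by \eqref{eq:ky-fan}, and $\Tr(XA)\in\ocnr(A)$ by Theorem~\ref{thm:LP1}.
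\end{proof}

\begin{theorem}
  \label{thm:closed}
  Let $C\in\tc^{sa}$, $A\in B(\Hil)$ and $r(C):=\max\{\rank C_+,\rank C_-\}$.
  Then $\ocnr(A)$ is closed if and only if $W_k(A)$ is closed for every positive integer $k\le r(C)$.
\end{theorem}

\begin{proof}
  We may assume $C\ne0$.

  $(\Leftarrow)$
  We have $a_k^\pm=0$ for $k>r(C)$.
  So Lemma~\ref{lem:minkowski} exhibits $\ocnr(A)$ as a continuous image of a product of compact sets.

  $(\Rightarrow)$
  Fix $k$ and a sign with $a_k^\pm>0$.
  By Lemma~\ref{lem:minkowski}, $\ocnr(A)=L+L'$, where $L:=\pm a_k^\pm W_k(A)$ is bounded and convex, and the sum $L'$ of the other terms is bounded.
  Let $z$ be an extreme point of $\overline L$.
  It is an endpoint of the intersection of $\overline L$ with a supporting line.
  So $z$ is the largest point of $\overline L$ in the lexicographic order for some real-linear coordinates on $\complex$.
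  Let $z'$ be the largest point of $\overline{L'}$ in the same order.
  Since $L+L'$ is closed, $z+z'=y+y'$ for some $y\in L$ and $y'\in L'$.
  The order is total and translation invariant, so $z=y\in L$.
  Thus $L$ contains every extreme point of $\overline L$, and $W_k(A)$ is closed.

  The integers $k$ treated in this way include $r(C)$ if it is finite, and are unbounded otherwise.
  Theorem~\ref{thm:CLP} supplies the remaining values of $k$.
\end{proof}

The restriction to one operator matters here, since Zhao \cite{Zhao} gives tuples for which the analogue of Theorem~\ref{thm:CLP} fails.
For one operator, Theorem~\ref{thm:closed} shows at once that closedness is inherited by many operators besides the truncations of $C$.

\begin{corollary}
  Let $C\in\tc^{sa}$ and $A\in B(\Hil)$, and suppose that $\ocnr(A)$ is closed.
  Then $\ocnr[C'](A)$ is closed for every $C'\in\tc^{sa}$ with $r(C')\le r(C)$.
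  If $C$ has infinite rank, this applies to every $C'\in\tc^{sa}$.
\end{corollary}

\end{document}
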